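\documentclass[aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Inertial forces in the Casimir effect with real bodies of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Casimir inertial forces for the electromagnetic field and any number of rigid bodies of arbitrary shape, made of dispersive and absorbing materials. The separation-dependent mass matrix is finite without regularization. Its off-diagonal blocks are traces of the static Green function. Each row sum is fixed by the first moment of the Casimir energy and by the static force and torque, and the law of inertia of energy follows in tensor form. For two plates we obtain formulas of the Lifshitz type. When the plates have a finite dc conductivity $\sigma$, the inertial coefficients decay with the distance $a$ as $\sigma/a^2$ instead of $1/a^3$, with a prefactor that we find in closed form. They therefore do not approach the ideal-mirror values, even at zero temperature, although the global mass correction does.
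\end{abstract}
\maketitle

\section{Introduction}

The Casimir force on a moving body depends on the history of the motion. Its dissipative part accompanies the emission of photon pairs~\cite{fulling,maghrebi}. For slow motion at zero temperature, however, the leading correction to the static force is dispersive and proportional to the accelerations. It defines a matrix of separation-dependent masses, to be added to the free-space masses of the bodies.

Jaekel and Reynaud computed this matrix for two mirrors in one spatial dimension~\cite{jr}. Machado and Maia Neto obtained it, by dimensional regularization, for a scalar field and two Dirichlet plates in $D$ dimensions~\cite{mm}. They found that its entries add up to $(D+1)E_0/c^2$, with $E_0$ the Casimir energy, as Einstein's law for a stressed body requires~\cite{einstein}. For the electromagnetic field they took this relation as an assumption.

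Related results are known in three directions. First, the response to small motions has been computed for corrugated ideal mirrors~\cite{kardar} and for thin imperfect plane mirrors coupled to a scalar field~\cite{fosco}. Second, the gradient expansion of the static energy~\cite{de,bimonte} implicitly contains the inertial coefficients of ideal plates, including perfect conductors, because ideal boundary conditions do not distinguish Euclidean time from the directions along the plates. This argument fails for real materials. Third, the weight of the Casimir energy has been computed for ideal and semitransparent plates~\cite{fall}, and related to inertia in general through the conservation of the stress tensor~\cite{calloni}. That work concerns the motion of the apparatus as a whole, and does not give the individual entries of the matrix.

In this paper we obtain the complete matrix for the electromagnetic field, with any number of insulating or conducting bodies of any shape. To our knowledge it has not been available for real three-dimensional bodies, even for plates. The outcome is not always a small correction to the ideal case. For ordinary metals, the inertia of the relative motion is dominated by the quantum fluctuations of eddy currents, whose role in the static thermal force was identified in Ref.~\cite{eddy}, and it follows a different power law.

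The plan is the following. In Sec.~II we derive the coefficients that couple different bodies. In Sec.~III we derive a sum rule that gives the remaining ones and the global mass correction. Plates are treated in Sec.~IV, and Sec.~V contains our conclusions. The technical steps are collected in three appendices.

\section{Inertial forces}

We work at zero temperature, in Heaviside--Lorentz units with $\hbar=c=1$. The bodies, labeled by $\alpha$, are neutral, occupy bounded regions with Lipschitz boundaries, and do not touch. Each is homogeneous, isotropic and nonmagnetic, with a local permittivity. At imaginary frequency $i\xi$ we write the latter in the Kramers--Kronig form
\begin{equation}
\epsilon_\alpha(\xi)=1+\frac{V_\alpha(\xi)}{\xi^2},\qquad
V_\alpha(\xi)=\int d\nu_\alpha(\omega)\,\frac{\xi^2}{\xi^2+\omega^2},\label{kk}
\end{equation}
with $\nu_\alpha$ a finite positive measure. A body is either an \emph{insulator}, for which $\epsilon_\alpha$ is smooth on $0\le\xi<\infty$, or an \emph{Ohmic conductor}, for which $V_\alpha/\xi$ is smooth there and equals $\sigma_\alpha>0$ at $\xi=0$. The Drude model, $V=\omega_p^2\xi/(\xi+\gamma)$, is Ohmic with $\sigma=\omega_p^2/\gamma$.

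Each body translates rigidly in the sense of Born. Its reference point is at ${\bf X}_\alpha+{\bf q}_\alpha(\tau)$, where $\tau$ is Euclidean time. The element at rest-frame position ${\bf Y}$ relative to this point follows the worldline
\begin{equation}
{\bf x}={\bf X}_\alpha+{\bf Y}+{\bf q}_\alpha+\tfrac12\dot{\bf q}_\alpha(\dot{\bf q}_\alpha\cdot{\bf Y})+O(q^3).\label{born}
\end{equation}
The quadratic term is the Lorentz contraction, with its sign reversed by the Wick rotation. Each element responds, in its proper time $s$, to the electric field ${\bf E}_*$ in its Fermi--Walker rest frame. The Euclidean action is then
\begin{equation}
S_E=\frac14\int d^4x\,F_{\mu\nu}F_{\mu\nu}+\frac12\sum_\alpha\int d^3Y\!\int ds\;{\bf E}_*\cdot[\epsilon_\alpha(-i\partial_s)-1]\,{\bf E}_* .\label{action}
\end{equation}
This is what remains after integrating out a continuum of oscillators~\cite{hb} carried by each element.

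As in Ref.~\cite{mm}, the properties of the isolated bodies are regarded as known. We therefore integrate over the field and subtract the result for each body alone. In terms of the polarization, the remainder is
\begin{equation}
\Gamma=\tfrac12{\rm Tr}\ln(M_d^{-1}M),\qquad M=(\epsilon-1)^{-1}+{\cal G}_0^{ee}.\label{gamma}
\end{equation}
Here ${\cal G}_0^{ee}$ is the free correlator of ${\bf E}_*$ between material elements, and $M_d$ is the part of $M$ diagonal in the body index. For bodies at rest, Eq.~(\ref{gamma}) is the usual determinant formula for the Casimir energy $E_0$~\cite{tgtg}. It needs no regularization, since $M-M_d$ has a smooth kernel. It also depends only on the worldlines, and not on the coordinates used to describe them.

With capital letters for Fourier transforms, the part of $\Gamma$ quadratic in the displacements is
\[
\Gamma_2=\frac12\sum_{\alpha\beta}\int\frac{d\Omega}{2\pi}\,Q^i_\alpha(-\Omega)K^{ij}_{\alpha\beta}(\Omega)Q^j_\beta(\Omega).
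\]
The mechanical susceptibility of linear response theory is $\chi_{\alpha\beta}(i\Omega)=-K_{\alpha\beta}(\Omega)$ for $\Omega>0$. We shall show that
\begin{equation}
K_{\alpha\beta}(\Omega)=K_{\alpha\beta}(0)+\mu_{\alpha\beta}\,\Omega^2+o(\Omega^2).\label{exp}
\end{equation}
Thus there is no viscous force, and the inertial force on body $\alpha$ is $-\sum_\beta\mu_{\alpha\beta}\,d^2{\bf q}_\beta/dt^2$ in real time.

We begin with $\alpha\ne\beta$. No term of (\ref{action}) involves two bodies, so only the first-order couplings are needed. In real time the coupling of a polarization ${\bf P}$ is $\int{\bf P}\cdot[({\bf q}_\alpha\cdot\nabla){\bf E}+(d{\bf q}_\alpha/dt)\times{\bf B}]$. Its variation with respect to ${\bf q}_\alpha$ is the total Lorentz force on the body. Let $\varphi_\alpha$ be smooth functions with disjoint compact supports, with $\varphi_\alpha=1$ near body $\alpha$. By Maxwell's equations the force is
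\begin{equation}
\hat f^i_\alpha=\int d^3x\left\{\tfrac12\left[t^{ij}({\bf E},{\bf E})+t^{ij}({\bf B},{\bf B})\right]\partial_j\varphi_\alpha-\varphi_\alpha\,\partial_t({\bf E}\times{\bf B})^i\right\},\label{force}
\end{equation}
where $t^{ij}({\bf u},{\bf v})=\delta^{ij}{\bf u}\cdot{\bf v}-u^iv^j-u^jv^i$. Because the supports are disjoint, the use of the field equations produces no contact terms.

In the temporal gauge, we collect the fields at frequency $i\xi$ in $\Psi=({\bf e},{\bf B})=(\xi{\bf A},\nabla\times{\bf A})$. Their correlator for bodies at rest is
\begin{equation}
{\cal G}(\xi)=\begin{pmatrix}\xi\\ \nabla\times\end{pmatrix}\left(\nabla\times\nabla\times{}+\xi^2\epsilon\right)^{-1}\begin{pmatrix}\xi,&\nabla\times\end{pmatrix},
\end{equation}
where $\xi$ takes either sign. A tilde will denote evaluation at $\tilde\xi$. The electric field is $-{\bf e}$ for a wave of frequency $i\xi$, and $+\tilde{\bf e}$ for one of frequency $-i\tilde\xi$. Hence the bilinear form associated with (\ref{force}) is
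\begin{equation}
\tilde\Psi\cdot{\cal F}^i_\alpha(\tilde\xi,\xi)\Psi=\int d^3x\left\{\left[t^{ij}(\tilde{\bf B},{\bf B})-t^{ij}(\tilde{\bf e},{\bf e})\right]\partial_j\varphi_\alpha+(\tilde\xi-\xi)\varphi_\alpha(\tilde{\bf e}\times{\bf B}-{\bf e}\times\tilde{\bf B})^i\right\}.\label{vertex}
\end{equation}
The kernel $K_{\alpha\beta}$ is minus the connected force correlation function, and Wick's theorem gives
\begin{equation}
K^{ij}_{\alpha\beta}(\Omega)=-\frac12\int\frac{d\xi}{2\pi}\,\Phi^{ij}_{\alpha\beta}(\xi,\xi+\Omega),\qquad
\Phi^{ij}_{\alpha\beta}(\xi,\tilde\xi)={\rm Tr}\left[{\cal F}^i_\alpha(\tilde\xi,\xi){\cal G}(\xi){\cal F}^j_\beta(\xi,\tilde\xi){\cal G}(\tilde\xi)\right].\label{K}
\end{equation}

Since ${\cal F}$ is a polynomial in the frequencies, $\Phi$ is a finite sum of Hilbert--Schmidt products $\langle\psi_1(\xi),\psi_2(\tilde\xi)\rangle$. We show in Appendix A that $\psi_1$, $\psi_2$ and their first derivatives are square integrable in $\xi$. Parseval's identity then gives
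\[
\int d\xi\,\langle\psi_1(\xi),\psi_2(\xi+\Omega)\rangle=\int d\xi\left[\langle\psi_1,\psi_2\rangle+\Omega\langle\psi_1,\psi_2'\rangle-\tfrac12\Omega^2\langle\psi_1',\psi_2'\rangle\right]+o(\Omega^2).
\]
Throughout, primes on functions of frequency denote $\partial/\partial\xi$. The terms linear in $\Omega$ cancel: reversing both frequencies only reverses ${\bf e}$ and $\tilde{\bf e}$, and leaves $\Phi$ unchanged. This establishes (\ref{exp}) for $\alpha\ne\beta$, with
\begin{equation}
\mu^{ij}_{\alpha\beta}=\frac14\int\frac{d\xi}{2\pi}\left.\frac{\partial^2\Phi^{ij}_{\alpha\beta}}{\partial\xi\,\partial\tilde\xi}\right|_{\tilde\xi=\xi}.\label{off}
\end{equation}
A mixed frequency derivative of this kind appears in the one-dimensional treatment of Ref.~\cite{jr}.

\section{Mass sum rules and their connection with the Casimir energy}

A direct calculation of $\mu_{\alpha\alpha}$ would involve time dilation, Lorentz contraction and the subtraction of a divergent self-mass. We avoid it by using the coordinate independence of $\Gamma$.

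Give all bodies a common displacement ${\bf q}(\tau)$, and body $\alpha$ a further displacement ${\bf h}(\tau)$. The part of $\Gamma$ bilinear in ${\bf h}$ and ${\bf q}$ has the kernel $\sum_\beta K_{\alpha\beta}$. We evaluate it in the rigid frame $(\bar\tau,\bar{\bf x})$ that follows ${\bf q}$:
\[
\tau=\bar\tau-\dot{\bf q}\cdot\bar{\bf x}+O(q^2),\qquad
{\bf x}=\bar{\bf x}+{\bf q}(\tau)+\tfrac12\dot{\bf q}(\dot{\bf q}\cdot\bar{\bf x})+O(q^3).
\]
To first order in ${\bf q}$, the metric is $N^2d\bar\tau^2+d\bar{\bf x}^2$, with $N=1+{\bf g}\cdot\bar{\bf x}$ and ${\bf g}=-\ddot{\bf q}$. The other bodies are at rest in this frame, up to terms of order $q^2$. For body $\alpha$ we insert ${\bf q}_\alpha={\bf q}+{\bf h}$ in (\ref{born}) and drop terms of order $q^2$ or $h^2$:
\begin{equation}
\bar{\bf x}={\bf X}_\alpha+{\bf Y}+{\bf h}(\bar\tau)-\dot{\bf h}\,(\dot{\bf q}\cdot{\bf X}_\alpha)+\tfrac12(\dot{\bf h}\times\dot{\bf q})\times{\bf Y}.
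\end{equation}

The last two terms are a translation and a rotation. As they are already bilinear, they enter $\Gamma$ only through the static force ${\bf f}_\alpha$ and the static torque ${\bf T}_\alpha$ about ${\bf X}_\alpha$. Their contribution is
\[
\int d\tau\left[({\bf f}_\alpha\cdot\dot{\bf h})(\dot{\bf q}\cdot{\bf X}_\alpha)-\tfrac12{\bf T}_\alpha\cdot(\dot{\bf h}\times\dot{\bf q})\right].
\]
The only other bilinear term couples ${\bf h}$ to ${\bf g}$. Let $Z_\alpha(\Omega)$ be its kernel. Since the Fourier transform of ${\bf g}$ is $\Omega^2{\bf Q}$, we have, at every frequency,
\begin{equation}
\sum_\beta K^{ij}_{\alpha\beta}(\Omega)=\Omega^2\left[Z^{ij}_\alpha(\Omega)+f^i_\alpha X^j_\alpha-\tfrac12\varepsilon^{ijk}T^k_\alpha\right].\label{ward}
\end{equation}

The function $Z_\alpha$ is continuous at $\Omega=0$ (Appendix A), where it is determined by a static problem. For constant ${\bf g}$, the field is governed by the form $\int d^3x\,[N{\bf B}^2+N^{-1}\epsilon(\xi/N)\,{\bf e}^2]$. The Casimir energy becomes $E_0+{\bf g}\cdot{\bf C}+O(g^2)$, with
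\begin{equation}
{\bf C}=\frac12\int\frac{d\xi}{2\pi}\int d^3x\;{\bf x}\;{\rm tr}\left[{\cal G}^{BB}-(\xi\epsilon)'\,{\cal G}^{ee}\right]_{\rm int}({\bf x},{\bf x}).\label{C}
\end{equation}
The subscript means that the vacuum and single-body contributions are removed. Thus ${\bf C}$ is the first moment of the interaction energy, and $Z^{ij}_\alpha(0)=\partial C^j/\partial X^i_\alpha$. Equation~(\ref{ward}) now establishes (\ref{exp}) for $\alpha=\beta$ too, and yields the sum rule
\begin{equation}
\sum_\beta\mu^{ij}_{\alpha\beta}=\frac{\partial C^j}{\partial X^i_\alpha}+f^i_\alpha X^j_\alpha-\frac12\varepsilon^{ijk}T^k_\alpha .\label{row}
\end{equation}
Equations~(\ref{off}) and (\ref{row}) give the whole mass matrix in terms of the Green function of the bodies at rest.

To obtain the global correction we sum (\ref{row}) over $\alpha$. A constant $N$ merely rescales the energy, so translating all bodies by ${\bf d}$ adds $E_0{\bf d}$ to ${\bf C}$. Rotational invariance gives $\sum_\alpha({\bf T}_\alpha+{\bf X}_\alpha\times{\bf f}_\alpha)=0$. Therefore
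\begin{equation}
\Delta M^{ij}\equiv\sum_{\alpha\beta}\mu^{ij}_{\alpha\beta}=E_0\,\delta^{ij}+\frac12\sum_\alpha\left(f^i_\alpha X^j_\alpha+f^j_\alpha X^i_\alpha\right).\label{law}
\end{equation}
This is the Einstein--Laue law for a stressed system~\cite{einstein}, here derived from the dynamical Casimir force for every geometry and material in our class. For partially transmitting mirrors, Ref.~\cite{jr} found the law with the energy of the field between the mirrors, which differs from $E_0$ by a term due to reflection delays. In (\ref{law}) the full Casimir energy appears, because the energy stored in the material is included in (\ref{action}).

As a nonplanar example, take two point particles with constant polarizabilities $\alpha_1$ and $\alpha_2$, separated by $R{\bf n}$, to order $\alpha_1\alpha_2$. The Casimir--Polder field correlations produced at particle 1 by particle 2 at rest are~\cite{cp}
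\[
\langle E^iE^j\rangle=\frac{\alpha_2(13\delta^{ij}+7n^in^j)}{64\pi^3R^7},\qquad
\langle B^iB^j\rangle=-\frac{7\alpha_2(\delta^{ij}-n^in^j)}{64\pi^3R^7},
\]
so that $E_0=-23\alpha_1\alpha_2/(64\pi^3R^7)$. If particle 1 has velocity ${\bf v}$, its Lagrangian is $\frac12\alpha_1(1-v^2)^{-1/2}\langle({\bf E}+{\bf v}\times{\bf B})^2-({\bf v}\cdot{\bf E})^2\rangle$, and the $v^2$ term gives $\mu_{11}$. Exchange symmetry gives ${\bf C}=E_0({\bf X}_1+{\bf X}_2)/2$, and (\ref{row}) then gives $\mu_{12}$:
\begin{equation}
\mu^{ij}_{11}=\frac{E_0}{23}\,(14n^in^j-3\delta^{ij}),\qquad
\mu^{ij}_{12}=\frac{E_0}{46}\,(133n^in^j+29\delta^{ij}).
\end{equation}

\section{Inertial coefficients for two plates}

We now consider half-spaces $z<0$ and $z>a$ moving along $z$, with reference points on their surfaces. All quantities are per unit area. The preceding derivation applies at each transverse wavevector ${\bf k}\neq0$, where the fields decay exponentially into the plates. As in Ref.~\cite{mm}, we expand in the mechanical frequency first and then sum over ${\bf k}$. We define
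\[
\kappa=\sqrt{k^2+\xi^2},\qquad\kappa_\alpha=\sqrt{k^2+\epsilon_\alpha\xi^2},\qquad
y_\alpha=\frac{\kappa_\alpha}{\eta_\alpha},\qquad r_\alpha=\frac{\kappa-y_\alpha}{\kappa+y_\alpha},\qquad\rho=r_1r_2e^{-2\kappa a},
\]
with $\eta_\alpha=1$ for TE waves and $\eta_\alpha=\epsilon_\alpha$ for TM waves. With $\int_p=\sum_{\rm TE,TM}\int d\xi\,d^2k/(2\pi)^3$, the Lifshitz energy~\cite{lifshitz} is $E_0=\frac12\int_p\ln(1-\rho)$, and the force on plate 2 is $F=-dE_0/da$.

Besides the Fresnel coefficients $r_\alpha$, one more function of each material is needed:
\begin{equation}
b_\alpha=\frac{(y_\alpha-\xi y_\alpha')/\kappa_\alpha-k^2/\kappa^2}{y_\alpha^2-\kappa^2}.\label{b}
\end{equation}
It measures the change of $r_\alpha$ under uniform acceleration. Equations~(\ref{off}) and (\ref{row}) are evaluated in Appendix B, with the results
\begin{equation}
\mu_{12}=-\int_p\frac{\kappa^2\rho}{(1-\rho)^2}\left\{\left(\frac{\xi}{\kappa^2}+\frac{1+\rho}{1-\rho}\,\frac{\rho'}{2\rho}\right)^2+\sum_{\alpha=1}^2\left[b_\alpha-\left(\frac{r_\alpha'}{2r_\alpha}\right)^2\right]\right\}\label{mu12}
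\end{equation}
and
\begin{equation}
\mu_{11}+\mu_{12}=\frac{E_0+aF}{2}-\frac{dJ}{da},\qquad
\mu_{22}+\mu_{12}=\frac{E_0+aF}{2}+\frac{dJ}{da},\label{rows}
\end{equation}
where
\begin{equation}
J=-\frac12\int_p\frac{\rho}{1-\rho}\left[\kappa(b_2-b_1)-\frac{a\xi}{2}\left(\frac{r_2'}{r_2}-\frac{r_1'}{r_1}\right)\right].\label{J}
\end{equation}
The function $J$ vanishes for identical plates, and in all cases $\Delta M=E_0+aF$.

Ideal mirrors provide checks. A Dirichlet plate has $r=-1$ and $b=0$, while a Neumann plate has $r=1$ and $b=k^2/\kappa^4$. For a single polarization, two Dirichlet plates and $D-1$ transverse dimensions, Eq.~(\ref{mu12}) becomes
\begin{equation}
\mu_{12}=-\frac1{4D}\int\frac{d^Dp}{(2\pi)^D}\left(\frac{d}{dx}\frac{x}{\sinh x}\right)^2_{x=|p|a}.\label{dir}
\end{equation}
This is a convergent representation of the result of Ref.~\cite{mm}, and equals $-\pi^2/(2160a^3)$ for $D=3$. Neumann plates have the additional term $-1/(36a^3)$. If plate 1 is Dirichlet and plate 2 is Neumann, then $J=1/(288a^2)$ and $\mu_{11}-\mu_{22}=1/(72a^3)$. These values agree with $\mu_{\alpha\alpha}=2\beta_\alpha E_0$, where the $\beta_\alpha$ are the gradient coefficients of Ref.~\cite{bimonte}. The tilt identity of that reference is the ideal-mirror counterpart of $\Delta M=E_0+aF$.

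We turn to identical metal plates at large distance, which are analyzed in Appendix C. For the lossless plasma model, $V=\omega_p^2$, the coefficients approach those of perfect conductors. For any Ohmic conductor we find instead
\begin{equation}
\lim_{a\to\infty}a^2\mu_{11}=-\lim_{a\to\infty}a^2\mu_{12}=\Lambda\,\sigma,\qquad
\Lambda=\frac{3-4\ln2+8\ln^22-\pi^2/3}{192\pi^2}\simeq4.12\times10^{-4}.\label{ohm}
\end{equation}
The limit depends on the material only through its dc conductivity. The three cases are compared in Table~\ref{tab}.

\begin{table}[h]
\caption{Leading large-distance behavior per unit area, for identical plates in three dimensions.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $\mu_{11}$ & $\mu_{12}$ & $\Delta M$\\ \hline
Dirichlet scalar~\cite{mm} & $-\pi^2/(1080a^3)$ & $-\pi^2/(2160a^3)$ & $-\pi^2/(360a^3)$\\
Perfect conductor, plasma model & $(15-\pi^2)/(540a^3)$ & $-(30+\pi^2)/(1080a^3)$ & $-\pi^2/(180a^3)$\\
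Ohmic conductor & $\Lambda\sigma/a^2$ & $-\Lambda\sigma/a^2$ & $-\pi^2/(180a^3)$
\end{tabular}
\end{ruledtabular}
\end{table}

The anomalous term comes from TE modes with $k\sim1/a$ and $\xi\sim\xi_a=1/(\sigma a^2)$, the relaxation rate of eddy currents on the scale of the gap~\cite{eddy}. These modes contribute only about $\xi_a/a^4$ to the static stiffness per unit area. Their contribution to the inertia is larger by a factor $\xi_a^{-2}$, and so grows with the conductivity. It cancels in $\Delta M$, as (\ref{law}) demands, and affects only the relative motion. For plates of mass $m$ per unit area, the reduced mass becomes $m/2+\Lambda\sigma/a^2$.

By scaling, $a\to\infty$ is equivalent to raising all material frequencies at fixed $a$, which is the perfect-reflector limit. In this limit the Casimir energy and the global mass converge to their ideal values, while $\mu_{11}$ and $\mu_{12}$ diverge. The Drude and plasma models, whose static forces at large distance differ only at nonzero temperature, thus give different power laws for the inertia already at zero temperature.

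In SI units, Eq.~(\ref{ohm}) reads $\mu_{11}\simeq\Lambda\hbar\sigma/(\varepsilon_0c^2a^2)$. For $\sigma=4\times10^7\,$S/m and $a=1\,\mu$m this is $2.2\times10^{-24}\,{\rm kg/m^2}$. Although minute, it is about 650 times the perfect-conductor value. It applies for mechanical frequencies well below $\xi_a\simeq2\times10^{10}\,{\rm s^{-1}}$ and temperatures well below $\hbar\xi_a/k_B\simeq0.15\,$K.

\section{Conclusion}

We have obtained the electromagnetic mass matrix of an arbitrary arrangement of rigid insulators and conductors, without any regularization. The coupling between different bodies is given by Eq.~(\ref{off}). The sum rule (\ref{row}), which holds for each body separately, supplies the remaining coefficients and implies the law of inertia of energy. For perfect conductors it confirms the relation assumed in Ref.~\cite{mm}.

For plates, all coefficients reduce to integrals of the Lifshitz type. The global correction at large distance is insensitive to losses, but the inertia of the relative motion is not: for Ohmic metals it is proportional to $\sigma/a^2$, and is not described by ideal boundary conditions. We have established this last law for plates only. Our treatment also assumes small displacements, zero temperature and a local permittivity.

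\appendix

\section{Low-frequency behavior for bounded bodies}

In this appendix we justify the limits taken in Secs.~II and III. All operators are restricted to a fixed bounded region containing the supports of the $\varphi_\alpha$. We take $\xi>0$ and let ${\cal Y}$ be convolution with $e^{-\xi|{\bf x}|}/(4\pi|{\bf x}|)$. The blocks of the free correlator are
\[
{\cal G}_0^{ee}=(\xi^2-\nabla\nabla){\cal Y},\qquad
{\cal G}_0^{eB}={\cal G}_0^{Be}=\xi\,\nabla\times{\cal Y},\qquad
{\cal G}_0^{BB}=\nabla\times\nabla\times{\cal Y}.
\]
They are bounded operators, continuously differentiable down to $\xi=0$. There ${\cal G}_0^{ee}$ becomes the longitudinal projector $P_L$. The full correlator is
\begin{equation}
{\cal G}={\cal G}_0-{\cal G}_0M^{-1}{\cal G}_0,\qquad M^{-1}=M_d^{-1}-M_d^{-1}UM^{-1},\qquad U=M-M_d,\label{res}
\end{equation}
where $M^{-1}$ acts on the electric components inside the bodies.

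For $\alpha\ne\beta$, every term of $\varphi_\alpha{\cal G}\varphi_\beta$ in (\ref{res}) contains a free propagator between separated regions, and such a propagator has a smooth kernel. This factor and its $\xi$ derivative decay exponentially in Hilbert--Schmidt norm as $\xi\to\infty$. The other factors and their derivatives grow at most like powers, since $M$ and $M_d$ are bounded below by $(\epsilon-1)^{-1}$.

At small $\xi$ we use the standard separation of eddy currents from charge-carrying currents. Let $\Pi$ project onto closed currents, that is, divergence-free fields in the conductors with no normal component at the surface. Set $S=1-\Pi+\Pi/\xi$. Since ${\cal G}_0^{ee}\Pi=\xi^2{\cal Y}\Pi$ and ${\cal G}_0^{Be}=O(\xi)$, the operators ${\cal G}_0S$, $US$, $MS$ and $M_dS$ are continuously differentiable down to $\xi=0$.

At $\xi=0$, $MS$ equals $1/\sigma_\alpha$ on closed currents, and $(\epsilon-1)^{-1}+P_L$ on their orthogonal complement. The latter operator is strictly positive. To see this, note that in the conductors a field ${\bf p}$ of the complement is a gradient $\nabla\psi$. For Lipschitz boundaries, $\psi$ has an extension $\bar\psi$ to all space with $\|\nabla\bar\psi\|\le c_1\|{\bf p}\|$. If ${\bf p}$ is supported in the conductors, then
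\[
\|{\bf p}\|^2=({\bf p},\nabla\bar\psi)=(P_L{\bf p},\nabla\bar\psi)\le c_1\|P_L{\bf p}\|\,\|{\bf p}\|.
\]
Any part of ${\bf p}$ in the insulators is controlled by $(\epsilon-1)^{-1}$, which is strictly positive there. Hence $MS$ is invertible at $\xi=0$, and so is $M_dS$ by the same argument.

We now insert $M^{-1}=S(MS)^{-1}$ and $M_d^{-1}=S(M_dS)^{-1}$ in (\ref{res}). Each $S$ is absorbed by the factor on its left. It follows that $\varphi_\alpha{\cal G}\varphi_\beta$ is continuously differentiable in Hilbert--Schmidt norm down to $\xi=0$. Its $ee$ and $BB$ blocks are even in $\xi$, while its mixed blocks are odd and $O(\xi)$. It is therefore continuous across $\xi=0$, with a bounded derivative. This is the property used to derive (\ref{off}).

Finally, consider $Z_\alpha(\Omega)$, the mixed second derivative of (\ref{gamma}) with respect to ${\bf h}$ and ${\bf g}$. It is an integral over $\xi$ of traces in which $M^{-1}$ or $M_d^{-1}$, at frequency $\xi$ or $\tilde\xi=\xi+\Omega$, alternates with $U$ or with a variation of $M$. Each trace contains a smooth kernel between different bodies, which cuts off large $\xi$.

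At small frequency the only unbounded factors are $M^{-1},M_d^{-1}=O(1/|\xi|)$ on closed currents, and they are compensated by the adjacent factors. In any state of motion, a closed current couples to the time derivative of a magnetic flux. Each closed-current leg of ${\cal G}_0^{ee}$, or of its variations, therefore carries one power of its frequency. The material term $m_0=(\epsilon-1)^{-1}$ varies through the proper time, $ds=Nd\bar\tau$, with the vertex
\[
\delta N\;\frac{\tilde\xi\,m_0(\xi)-\xi\,m_0(\tilde\xi)}{\tilde\xi-\xi}.
\]
This is bounded for an insulator. For a conductor, where $m_0=|\xi|/\sigma+O(\xi^2)$, it is $O(|\xi\tilde\xi|^{1/2})$. The integrand is thus bounded, and continuous for $\xi,\tilde\xi\neq0$. By dominated convergence, $Z_\alpha(\Omega)\to Z_\alpha(0)$.

\section{Derivation of the mass corrections for plates}

Take ${\bf k}$ along the $x$ axis. We write ${\bf A}=\hat{\bf y}\phi(z)e^{ikx}$ for TE waves, and ${\bf B}=\hat{\bf y}\phi(z)e^{ikx}$ with $\xi\epsilon\,{\bf e}=-\nabla\times{\bf B}$ for TM waves. In both cases
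\[
-\partial_z(\eta^{-1}\partial_z\phi)+\eta^{-1}(k^2+\epsilon\xi^2)\phi=0 .
\]
The Green function of this equation between the two surfaces is
\[
G=\frac{2\kappa e^{-\kappa a}}{(\kappa+y_1)(\kappa+y_2)(1-\rho)}.
\]
The corresponding correlator of $\phi$ is $G$ for TE waves and $-\xi^2G$ for TM waves.

Let $\varphi_2$ become a step just outside plate 2. For TE waves with opposite transverse wavevectors, Eq.~(\ref{vertex}) reads
\[
\left[\partial_z\tilde\phi\,\partial_z\phi-(k^2+\xi\tilde\xi)\tilde\phi\phi\right]_{z=a^-}
+(\xi-\tilde\xi)\int_a^\infty dz\left(\frac{\xi\phi\,\partial_z\tilde\phi}{\tilde\eta_2}-\frac{\tilde\xi\tilde\phi\,\partial_z\phi}{\eta_2}\right).
\]
For TM waves it is the same expression divided by $-\xi\tilde\xi$. In plate 2 we have $\phi\propto e^{-\kappa_2z}$, and $\partial_z\phi=-y_2\phi$ at $z=a^-$. The expression therefore equals $w_2\tilde\phi(a)\phi(a)$, where
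\begin{equation}
w_\alpha=y_\alpha\tilde y_\alpha-k^2-\xi\tilde\xi-(\xi-\tilde\xi)\,\frac{\xi\tilde y_\alpha-\tilde\xi y_\alpha}{\kappa_\alpha+\tilde\kappa_\alpha}.
\end{equation}
Plate 1 gives $-w_1\tilde\phi(0)\phi(0)$. The extra frequency factors for TM waves cancel in (\ref{K}), so that at all frequencies
\begin{equation}
K_{12}(\Omega)=\frac12\int_pG\tilde G\,w_1w_2,\qquad\tilde\xi=\xi+\Omega .
\end{equation}

The integrand is symmetric in $\xi$ and $\tilde\xi$. At $\tilde\xi=\xi$ it equals $\Phi_0=4\kappa^2\rho/(1-\rho)^2$, which gives $K_{12}(0)=-d^2E_0/da^2$, as it should. Its mixed derivative there is
\[
\Phi_0\Bigl[(\Phi_0'/2\Phi_0)^2+\sum_\alpha\partial_\xi\partial_{\tilde\xi}\ln w_\alpha\Bigr].
\]
Also at $\tilde\xi=\xi$,
\[
w_\alpha=y_\alpha^2-\kappa^2,\qquad\partial_\xi w_\alpha=y_\alpha y_\alpha'-\xi,\qquad
\partial_\xi\partial_{\tilde\xi}w_\alpha=y_\alpha'^2-1+\frac{y_\alpha-\xi y_\alpha'}{\kappa_\alpha}.
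\]
Together with $r_\alpha'/2r_\alpha=(\kappa y_\alpha'-\xi y_\alpha/\kappa)/(y_\alpha^2-\kappa^2)$, these give $\partial_\xi\partial_{\tilde\xi}\ln w_\alpha=b_\alpha-(r_\alpha'/2r_\alpha)^2$. Equation~(\ref{off}) then yields (\ref{mu12}).

For the sum rule we need the static problem with $N=1+gz$. Both polarizations are governed by the form $\int dz\,N\eta^{-1}[(\partial_z\phi)^2+\kappa_\alpha^2\phi^2]$, with $\eta$ and $\kappa_\alpha$ evaluated at $\xi/N$. The quantity $y_\alpha$ is the minimum of this form over a half-space, with $\phi=1$ at its surface. We place the origin on that surface and evaluate the first variation on $\phi=e^{-\kappa_\alpha|z|}$:
\[
\delta y_\alpha=\pm\frac g2\,\frac{y_\alpha-\xi y_\alpha'}{\kappa_\alpha}\qquad\text{for the half-space }\pm z>0 .
\]
For vacuum, the same formula replaces $\kappa$ by $\kappa_\pm=\kappa\pm gk^2/(2\kappa^2)$. From $r_2=(\kappa_+-y_2)/(\kappa_-+y_2)$ we find $\delta\ln r_2=g\kappa b_2$, and similarly $\delta\ln r_1=-g\kappa b_1$.

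Now move the origin to the middle of the gap. Then $r_1$ and $r_2$ must be evaluated at the local frequencies $\xi(1+ga/2)$ and $\xi(1-ga/2)$. The round-trip propagation factor is unchanged at first order, by symmetry. Hence $\delta\ln\rho$ is $g$ times the bracket in (\ref{J}), and $\delta E_0=gJ$. For an arbitrary origin, $C=E_0(X_1+X_2)/2+J$, with $X_2-X_1=a$. Substitution in (\ref{row}) gives (\ref{rows}).

\section{Integrals for the large-distance limit}

For identical plates we write $|r|=e^{-2\theta}$, $x=\kappa a$ and $u=x+2\theta$. Each polarization contributes to (\ref{mu12}) the amount
\begin{equation}
-\frac1{8\pi^2}\int_0^\infty\kappa^3d\kappa\int_0^\kappa d\xi\;\frac{(A-2\theta'\coth u)^2-2\theta'^2+2b}{\sinh^2u},\qquad
A=\frac{\xi}{\kappa^2}(1-x\coth u).\label{id}
\end{equation}
We call a term of the fraction \emph{regular} if it is bounded by a constant times $(1+x)^2/(\kappa\sinh x)^2$. Regular terms contribute $O(a^{-3})$, and their limits at fixed $x$ and $\xi a$ may be taken under the integral. The $A^2$ term is regular, since $|A|\le\xi(1+x)/\kappa^2$. We shall use $\tanh\theta\coth u\le1$, and the bound $0\le\xi V'\le2V$, which follows from (\ref{kk}).

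\emph{TM waves.} Here $t\equiv\tanh\theta=y/\kappa$. The bound on $V'$ gives $0\le\xi y'/y\le3$, and hence
\[
|\theta'|\le\frac{3t\cosh^2\theta}{\xi},\qquad|b|\le\frac{3\cosh^2\theta}{\kappa^2}.
\]
Since $\sinh u\ge\sinh x\cosh^2\theta$, the $b$ term is regular.

For both Ohmic and plasma metals, $\sigma_0=\inf_\xi\xi\epsilon$ is positive. From $t^2\le\epsilon^{-2}+\xi^2/(\kappa^2\epsilon)$ we obtain
\[
\frac{t\coth u}{\xi}\le\min\left(\frac1\xi,\,B_0\right),\qquad B_0=\left[\sigma_0^{-1}+(\sigma_0\kappa)^{-1/2}\right]\coth x .
\]
The square of this minimum integrates over $\xi>0$ to $2B_0$. The terms quadratic in $\theta'$ are thus bounded by a constant times $\int d\kappa\,\kappa^3B_0/\sinh^2x=O(a^{-7/2})$. The term in $A\theta'$ is $o(a^{-3})$, by the Cauchy--Schwarz inequality. At fixed $x$ and $\xi a$ we have $\theta\to0$ and $b\kappa^4/k^2\to1$. The TM contribution therefore approaches the Neumann value for both kinds of metal.

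\emph{TE waves.} Here $\sinh\theta=\kappa/\sqrt V$, so that
\[
\theta'=\left(\frac{\xi}{\kappa^2}-\frac{V'}{2V}\right)\tanh\theta,\qquad
b=\frac{\xi^2/\kappa^2-\xi V'/2V}{\kappa^2+V}.
\]
All terms in (\ref{id}) are regular, except the one quadratic in $V'/V$. For the plasma model that term is absent. The others tend to their Dirichlet limits, which gives the second row of Table~\ref{tab}. In general,
\begin{equation}
\mu_{12}=-\frac1{16\pi^2}\int_0^\infty\kappa^3d\kappa\int_0^\kappa d\xi\left(\frac{V'}{V}\right)^2\tanh^2\theta\;H(u)+O(a^{-3}),\qquad
H(u)=\frac1{\sinh^2u}+\frac2{\sinh^4u}.\label{lead}
\end{equation}

For an Ohmic conductor, set $\zeta=\sigma a^2\xi$ and $W=a^2V$. As $a\to\infty$ at fixed $\zeta$, we have $W\to\zeta$ and $\xi V'/V\to1$. Moreover, $W/\zeta$ is bounded and $\xi V'/V\le2$. The integral in (\ref{lead}) equals $\sigma/a^2$ times an integral over $x$ and $\zeta$, whose integrand is at most $8x^3/(\zeta\sinh u)^2$. Since $\sinh u\ge\sinh x$ and $\sinh u\ge2\sinh^2\theta=2x^2/W$,
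\[
\frac1{\sinh^2u}\le\min\left\{\frac1{\sinh^2x},\ \frac{(W/2x^2)^{3/2}}{\sqrt{\sinh x}}\right\}.
\]
The first bound for $\zeta>1$ and the second for $\zeta<1$ give an integrable majorant. We may therefore pass to the limit, in which $\zeta=x^2/\sinh^2\theta$. Trading $\zeta$ for $\theta$, we find $a^2\mu_{12}\to-\Lambda\sigma$ with
\[
\Lambda=\frac1{8\pi^2}\int_0^\infty d\theta\,\frac{\sinh^3\theta}{\cosh\theta}\int_0^\infty dx\;x\,H(x+2\theta).
\]

The identity $3H(u)=(d^2/du^2-1)\sinh^{-2}u$ shows that the inner integral is $\frac13[\sinh^{-2}2\theta+\ln(1-e^{-4\theta})]$. The first term in the bracket integrates over $\theta$ to $1/8$. In the second we put $\lambda=e^{-2\theta}$, and obtain
\[
\Lambda=\frac1{192\pi^2}\left[1+\int_0^1d\lambda\left(-1+\frac1{\lambda^2}-\frac4\lambda+\frac8{1+\lambda}\right)\ln(1-\lambda^2)\right].
\]
The integrals of $\ln(1-\lambda^2)$ against $1$, $\lambda^{-2}$, $\lambda^{-1}$ and $(1+\lambda)^{-1}$ are, respectively, $2\ln2-2$, $-2\ln2$, $-\pi^2/12$ and $\ln^22-\pi^2/12$. This gives the value of $\Lambda$ in (\ref{ohm}).

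Finally, $0\le\rho\le e^{-2x}$, and $\rho\to e^{-2x}$ at fixed $x$ and $\xi a$ for both kinds of metal. Hence $a^3(E_0+aF)\to-\pi^2/180$, and the limits of $\mu_{11}$ follow from (\ref{rows}).

\end{document}
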